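\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PathH}{H^{\mathrm{GLMY}}}
\newcommand{\piG}{\pi_1^{\mathrm{GLMY}}}
\newcommand{\Om}{\Omega}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\tG}{\widetilde G}
\newcommand{\td}{\widetilde d}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\KLLY}{K^{\mathrm{LLY}}}

\title{A Two-Fifths Curvature Threshold for GLMY Path Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
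Let $G\neq C_5$ be a finite connected simple graph with at least one edge, and
let $\kmin(G)$ be its least Lin--Lu--Yau edge curvature.  We prove that
\[
\kmin(G)>\frac25\quad\Longrightarrow\quad
\piG(G)\text{ is finite and }\PathH_1(G;\R)=0,
\]
and that $2/5$ is optimal.  This improves the one-half theorem of Bai, Li, and
Yau.  The group $\piG(G)$ is trivial if in addition $G$ is regular or
$\kmin(G)\geq1/2$.  In higher degrees, we show that $\kmin(G)>2/3$ forces GLMY
path homology to vanish in every positive degree, with arbitrary coefficients.
For each $p\geq2$ we also construct a graph with nonzero $p$-th homology and
curvature at least $\frac12-\frac1{2p+1}$.  Bai, Li, and Yau asked whether the
extremal curvature in degree $p$ is $1/(2p)$.  Over every field, the answer is
yes for $p=1$, with $C_5$ as the only extremal graph, and no for all $p\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

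Grigor'yan, Lin, Muranov, and Yau introduced a homology theory for digraphs,
now called GLMY path homology, together with a homotopy theory and a
fundamental group \cite{GLMY2014,GLMY2020}.  Both apply to an undirected graph
once each edge is read in both directions.  Kempton, M\"unch, and Yau showed
that the resulting group $\piG(G)$ is the fundamental group of the complex in
which all triangles and quadrilaterals of $G$ are filled, and that positive
Bakry--\'Emery curvature implies $\PathH_1(G;\R)=0$ \cite{KMY2021}.

For the transport curvature of Ollivier \cite{Ollivier2009}, in the form given
by Lin, Lu, and Yau \cite{LLY2011}, positivity is not enough: the five-cycle
has curvature $1/2$ and nonzero first homology.  Bai, Li, and Yau
\cite[Theorem~1.1]{BLY2026} proved that
\[
\kmin(G)>\frac12\quad\Longrightarrow\quad\PathH_1(G;\R)=0 .
\]
They left open the case of equality, the case of positive characteristic, and
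the thresholds in higher degrees.  Our main result shows that the five-cycle is
an isolated exception, and finds the optimal threshold for all other graphs.

\begin{theorem}[Sharp two-fifths vanishing theorem]\label{thm:main}
Let $G\neq C_5$ be a finite connected simple graph with at least one edge.  If
\[
\kmin(G)>\frac25,
\]
then $\piG(G)$ is finite.  In particular, $\PathH_1(G;\F)=0$ for every field
$\F$ of characteristic zero.  The constant $2/5$ is optimal.
\end{theorem}

The proof passes to a universal cover, following Hehl and M\"unch \cite{HM2025}
and \cite[Section~4]{BLY2026}.  The covers used in those papers preserve
five-cycles and therefore curvature.  The cover associated with $\piG(G)$ need
not do so, and we estimate the curvature that is lost.  The constant $2/5$ also
appears in the recent preprint \cite{OddGirth2026}, where five-cycles in
triangle-free graphs are studied by lifting them to geodesics in a bipartite
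cover.  We place no restriction on triangles.

A second argument, which follows optimal transport around a shortest
noncontractible cycle, excludes torsion.

\begin{theorem}[Triviality of the fundamental group]\label{thm:trivial}
Let $G\neq C_5$ be a finite connected simple graph with minimum degree
$\delta\geq1$.  Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\kmin(G)\geq\frac12$;
\item $\kmin(G)>\frac25+\frac1{5\delta}$;
\item $G$ is regular and $\kmin(G)>\frac25$.
\end{enumerate}
Then $\piG(G)$ is trivial.  Hence first GLMY path homology vanishes over $\Z$
and over every field.  The constant in \textup{(iii)} is optimal.
\end{theorem}

In higher degrees there is a threshold that does not depend on the degree.

\begin{theorem}[Vanishing in all degrees]\label{thm:all}
Let $G$ be a finite connected simple graph with at least one edge.  If
$\kmin(G)>2/3$, then $\PathH_p(G;R)=0$ for every $p\geq1$ and every commutative
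ring $R$.
\end{theorem}

The closest earlier result is combinatorial.  A graph of diameter at most two
is \emph{pawful} if the ends of an edge and any vertex at distance two from
both have a common neighbor.  Gu proved that such graphs have diagonal
magnitude homology \cite{Gu2018}, and Asao proved that diagonality implies the
vanishing of reduced path homology \cite{Asao2023}.  Further criteria for
diagonality appear in \cite{TY2021,MNST2026}.  Our proof takes from Gu the idea
of inserting common neighbors into paths.  It is self-contained and allows the
pawful condition to fail.

Following \cite[Section~5.4]{BLY2026}, let $\KLLY_p(\F)$ be the supremum of
$\kmin(G)$ over finite connected graphs with $\PathH_p(G;\F)\neq0$.  Cartesian
powers of $C_5$ give $\KLLY_p(\F)\geq1/(2p)$, and Bai, Li, and Yau asked whether
equality always holds.

\begin{theorem}[Extremal curvature]\label{thm:extremal}
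Let $\F$ be a field.  Then $\KLLY_1(\F)=1/2$, and $C_5$ is the only extremal
graph.  For every $p\geq2$,
\[
\frac1{2p}<\frac12-\frac1{2p+1}\leq\KLLY_p(\F)\leq\frac23 .
\]
\end{theorem}

In particular, the constant in Theorem~\ref{thm:all} cannot be taken below
$1/2$, even for large $p$.  We do not determine $\KLLY_p(\F)$ for $p\geq2$.  Nor
do we decide whether Theorem~\ref{thm:trivial}(iii) holds without regularity.

Section~\ref{sec:prelim} collects the definitions and the known facts that we
use.  Sections~\ref{sec:main}, \ref{sec:trivial}, and \ref{sec:all} prove
Theorems~\ref{thm:main}, \ref{thm:trivial}, and \ref{thm:all}, respectively.
Section~\ref{sec:examples} contains the examples that establish optimality, the
proof of Theorem~\ref{thm:extremal}, and the remaining problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple, connected, and locally finite, and only covering graphs
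may be infinite.  We write $d$ for graph distance, $d_x$ for the degree of $x$,
and $N(x)$ and $N[x]$ for its open and closed neighborhoods.  The set of
vertices at distance two from $x$ is $N_2(x)$.  For adjacent $x,y$, put
\[
P(x,y):=N(x)\setminus N[y].
\]
Rings are commutative with $1\neq0$.

\subsection{GLMY path homology}

Fix a ring $R$.  The regular $p$-chains on $V(G)$ form the $R$-module spanned by
the sequences $v_0\ldots v_p$, where a sequence with two equal consecutive
terms is set to zero.  The boundary is
\[
\partial(v_0\ldots v_p)=\sum_{r=0}^p(-1)^r\,v_0\ldots\widehat{v_r}\ldots v_p
\qquad(p\geq1),
\]
and is zero in degree zero.  A chain is \emph{allowed} if it is a combination
of walks in $G$.  The allowed $p$-chains with allowed boundary form a module
$\Om_p$, and $\PathH_p(G;R)$ is the homology of $(\Om_*,\partial)$
\cite{GLMY2020}.

Write $\omega(\gamma)$ for the coefficient of a sequence $\gamma$ in a chain
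$\omega$.  A regular face of a walk that is not itself a walk has exactly one
nonadjacent consecutive pair.  Therefore an allowed $p$-chain $\omega$ lies in
$\Om_p$ if and only if
\begin{equation}\label{eq:relations}
\sum_{v\in V(G)}\omega(v_0\ldots v_{r-1}\,v\,v_{r+1}\ldots v_p)=0
\end{equation}
for all $0<r<p$ and all choices of the other vertices with
$d(v_{r-1},v_{r+1})=2$.

\subsection{The short-cycle complex and its universal cover}

Let $X_{\leq4}(G)$ be obtained from $G$ by attaching a $2$-cell to each simple
cycle of length three or four.  By \cite{KMY2021,GLMY2014}, as summarized in
\cite[Section~2]{BLY2026},
\[
\piG(G)\cong\pi_1(X_{\leq4}(G)),\qquad
\PathH_1(G;R)\cong H_1(X_{\leq4}(G);R)
\]
when $R$ is $\Z$ or a field.  We omit base points.  A closed walk is
\emph{essential} if it is not null-homotopic in $X_{\leq4}(G)$.  Essential
closed walks have length at least five.

Let $\tG$ be the one-skeleton of the universal cover of $X_{\leq4}(G)$, with
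distance $\td$ and projection $z\mapsto\bar z$.  The projection maps $N[z]$
bijectively onto $N[\bar z]$.  A closed walk lifts to a closed walk exactly
when it is not essential, and each fiber has $|\piG(G)|$ elements.

\begin{lemma}\label{lem:distance}
Let $x\sim y$ in $\tG$, $u\in N[x]$, and $v\in N[y]$.  Then
$\td(u,v)=d(\bar u,\bar v)$, unless $\td(u,v)=3$ and $d(\bar u,\bar v)=2$.
\end{lemma}

\begin{proof}
We have $d(\bar u,\bar v)\leq\td(u,v)\leq3$.  If $d(\bar u,\bar v)\leq1$, then a
geodesic from $\bar u$ to $\bar v$ and the projection of a geodesic from $v$ to
$u$ form a closed walk of length at most four.  Its lift is closed, so
$\td(u,v)\leq d(\bar u,\bar v)$.
\end{proof}

\subsection{Lin--Lu--Yau curvature}

For $0\leq\alpha<1$, the measure $\mu_x^\alpha$ has mass $\alpha$ at $x$ and
mass $(1-\alpha)/d_x$ at each neighbor.  With $W_1$ the Wasserstein distance,
the curvature of an edge $xy$ is \cite{LLY2011}
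\[
\kappa(x,y)=\lim_{\alpha\to1^-}
\frac{1-W_1(\mu_x^\alpha,\mu_y^\alpha)}{1-\alpha},
\]
and $\kmin(G)$ is its minimum over all edges.  Put
$\Delta f(x)=d_x^{-1}\sum_{u\sim x}(f(u)-f(x))$.  By
\cite[Theorem~2.1]{MW2019}, every $1$-Lipschitz function $f$ with
$f(y)-f(x)=1$ satisfies
\begin{equation}\label{eq:test}
\kappa(x,y)\leq\Delta f(x)-\Delta f(y).
\end{equation}
Taking $f=d(v_0,\cdot)$ on each edge of a geodesic $v_0\ldots v_n$ gives the
Bonnet--Myers inequality
\begin{equation}\label{eq:BM}
\sum_{i=0}^{n-1}\kappa(v_i,v_{i+1})\leq2.
\end{equation}

For an edge $xy$, let $D=\max(d_x,d_y)$ and $t=|N(x)\cap N(y)|$.  Bourne,
Cushing, Liu, M\"unch, and Peyerimhoff \cite[Theorem~1.1]{BCLMP2018} proved that
\begin{equation}\label{eq:linear}
1-W_1(\mu_x^\alpha,\mu_y^\alpha)=(1-\alpha)\kappa(x,y)
\qquad\text{for }\frac1{D+1}\leq\alpha<1.
\end{equation}
Take $\alpha=1/(D+1)$ and multiply both measures by $D+1$.  The scaled measure
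of an endpoint of degree $D$ has mass one at each vertex of its closed
neighborhood.  That of the other endpoint has mass at least one at each vertex
of its closed neighborhood.  If a coupling of the scaled measures moves mass
$m_k$ through distance $k$, then $m_0+m_1+m_2+m_3=D+1$ and
\begin{equation}\label{eq:masses}
D\kappa(x,y)\geq m_0-m_2-2m_3,
\end{equation}
with equality for optimal couplings.  Always $m_0\leq t+2$, so
\begin{equation}\label{eq:triangles}
\kappa(x,y)\leq\frac{t+2}{D}.
\end{equation}
Some optimal coupling leaves the common mass in place
\cite[Section~4]{BCLMP2018}, and for it $m_0=t+2$.

Finally, a graph of maximum degree at most two is a path or a cycle.  Paths,
$C_3$, and $C_4$ have trivial GLMY fundamental group, while $C_n$ has curvature
zero for $n\geq6$.  Thus in Theorems~\ref{thm:main} and~\ref{thm:trivial} we may
assume that $G$ has a vertex of degree at least three.

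\section{The sharp two-fifths vanishing theorem}\label{sec:main}

Write $\tk$ for curvature in $\tG$.  Deck transformations act transitively on
fibers, so $\tk$ may be regarded as a function on the edges of $G$.

\begin{lemma}[Curvature of the cover]\label{lem:cover}
Let $xy$ be an edge of $G$ and $D=\max(d_x,d_y)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa(x,y)>\frac13+\frac1{3D}$, then $\tk(x,y)>0$.
\item If $D\geq3$ and $\kappa(x,y)>\frac25$, then $\tk(x,y)>0$.
\item If $D\leq2$, then $\tk(x,y)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an optimal coupling in \eqref{eq:masses} with $m_0=t+2$, so that
$m_2+m_3\leq D-1-t$.  Lift it to the neighborhoods of an edge above $xy$.  By
Lemma~\ref{lem:distance}, only the mass counted by $m_2$ can become more
expensive, and it then travels distance three.  Hence
\begin{equation}\label{eq:loss}
D\tk\geq m_0-2m_2-2m_3=D\kappa-m_2.
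\end{equation}
In particular $D\tk\geq t+2-2(D-1-t)\geq4-2D$, which proves (iii).

Suppose that $\tk\leq0$.  Then $D\kappa\leq m_2$ by \eqref{eq:loss}.  Since also
$D\kappa+m_2\leq m_0$, we obtain
\begin{equation}\label{eq:two-bounds}
D\kappa\leq D-1-t,\qquad 2D\kappa\leq t+2.
\end{equation}
Their sum is $3D\kappa\leq D+1$.  This proves (i), and also (ii) for $D\geq5$.
Let $D\in\{3,4\}$.  If $t\geq D-2$, the first inequality in
\eqref{eq:two-bounds} gives $\kappa\leq1/3$.  If $t\leq D-3$, the second gives
$\kappa\leq3/8$.  This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $G$ has a vertex of degree at least three, and let $n=|V(G)|$.  By
Lemma~\ref{lem:cover}, $\tk\geq0$ on every edge.  Since $G$ is finite, there is
also $\varepsilon>0$ such that $\tk\geq\varepsilon$ on every edge with an
endpoint of degree at least three.

Every geodesic of length $n$ in $\tG$ contains such an edge.  Otherwise its
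projection would be a nonbacktracking walk through vertices of degree at most
two that repeats a vertex, and $G$ would be a cycle.  By \eqref{eq:BM}, every
geodesic of $\tG$ therefore has length less than $n(1+2/\varepsilon)$.  As $\tG$
is locally finite, it is finite.  Hence $\piG(G)$ is finite, and so is
$\PathH_1(G;\Z)$.  The homology over a field of characteristic zero then
vanishes.  Optimality is shown in Proposition~\ref{prop:blowup}.
\end{proof}

Lemma~\ref{lem:cover}(i) and \eqref{eq:BM} give a lower threshold when the
minimum degree is large.

\begin{corollary}\label{cor:degree}
If $G$ is finite with minimum degree $\delta\geq1$ and
$\kmin(G)>\frac13+\frac1{3\delta}$, then $\piG(G)$ is finite.
\end{corollary}

\section{Triviality of the GLMY fundamental group}\label{sec:trivial}

Throughout this section $\piG(G)$ is nontrivial.  Choose a shortest essential
closed walk, of length $\ell\geq5$, and lift its periodic extension to a walk
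$(x_i)_{i\in\Z}$ in $\tG$.  The vertices $x_i$ and $x_{i+\ell}$ are distinct and
lie in one fiber.  By minimality they are at distance $\ell$, and hence
\begin{equation}\label{eq:geodesic}
\td(x_i,x_j)=|i-j|\qquad(|i-j|\leq5).
\end{equation}
In particular, every $x_i$ has degree at least two.  Put
\[
\kappa_i=\kappa(\bar x_i,\bar x_{i+1}),\qquad D_i=\max(d_{x_i},d_{x_{i+1}}).
\]

\subsection{Transport along a shortest essential cycle}

We first bound the gain of a single particle that accompanies the walk.  The
symbol $\mathbf 1[\,\cdot\,]$ denotes an indicator.

\begin{lemma}\label{lem:particle}
Let $z_i\in N[x_i]$ for $0\leq i\leq n$, and put
\[
g_i=1-d(\bar z_i,\bar z_{i+1}),\qquad \nu_i=\mathbf 1[z_i=x_i],\qquad
w_i=\mathbf 1[z_i=x_{i-1},\ z_{i+1}=x_{i+2}].
\]
Then
\[
5\sum_{i=0}^{n-1}g_i\leq2\sum_{i=0}^{n}(1-\nu_i)+\sum_{i=0}^{n-1}w_i+6.
\]
\end{lemma}

\begin{proof}
Call the step from $z_i$ to $z_{i+1}$ a \emph{jump} if $g_i\leq-1$.  The jumps
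cut the sequence into runs.  For a run $z_a,\ldots,z_b$, set
$\sigma=\mathbf 1[z_a=x_{a+1}]$ and $\tau=\mathbf 1[z_b=x_{b-1}]$.  We claim that
\begin{equation}\label{eq:run}
5\sum_{i=a}^{b-1}g_i+2\sum_{i=a}^b\nu_i\leq2(b-a+1)+4+\sigma+\tau.
\end{equation}
This is clear for $a=b$, so let $a<b$.

Within the run, Lemma~\ref{lem:distance} gives $\td(z_i,z_{i+1})=1-g_i$.  Let
$a\leq r<s\leq b$ with $s-r\leq5$.  Going from $x_r$ to $x_s$ through
$z_r,\ldots,z_s$ and using \eqref{eq:geodesic}, we find
\[
s-r\leq(1-\nu_r)+\sum_{i=r}^{s-1}(1-g_i)+(1-\nu_s).
\]
Equivalently,
\[
\Phi(r,s):=\nu_r+\nu_s+\sum_{i=r}^{s-1}g_i\leq2.
\]
Sum $\Phi$ over the $b-a+4$ intervals $[j,j+5]\cap[a,b]$ with
$a-4\leq j\leq b-1$.  Each step lies in five of them.  Each interior index is an
endpoint twice, and each of $a,b$ is an endpoint five times.  The sum is
therefore the left side of \eqref{eq:run} plus $3\nu_a+3\nu_b$.

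The first interval is $[a,a+1]$, and it satisfies
\[
\Phi(a,a+1)-3\nu_a\leq1+\sigma.
\]
This is clear if $\nu_a=1$.  If $\nu_a=0$, then $\Phi(a,a+1)=2$ forces
$z_a=z_{a+1}=x_{a+1}$.  In the same way, the last interval satisfies
$\Phi(b-1,b)-3\nu_b\leq1+\tau$.  The other $b-a+2$ intervals contribute at most
two each.  This proves \eqref{eq:run}.

Suppose there are $J$ jumps, and add \eqref{eq:run} over the $J+1$ runs.  At a
jump from $z_i$ to $z_{i+1}$, the $\tau$ of the preceding run and the $\sigma$ of
the following run have sum at most $1+w_i$.  The first $\sigma$ and the last
$\tau$ have sum at most two.  The jumps themselves contribute at most $-5J$ to
$5\sum g_i$.  The constants add up to $4(J+1)+J+2-5J=6$, as required.
\end{proof}

\begin{proposition}[Curvature along an essential cycle]\label{prop:cycle}
Let $\alpha<1$ satisfy $\alpha\geq1/(D_i+1)$ for all $i$.  For $0\leq i<\ell$, let
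$\lambda_i$ be any optimal coupling of $\mu_{\bar x_i}^\alpha$ and
$\mu_{\bar x_{i+1}}^\alpha$ in $G$.  Then
\begin{equation}\label{eq:cycle}
5\sum_{i=0}^{\ell-1}\kappa_i
\leq2\ell+\sum_{i=0}^{\ell-1}
\frac{\lambda_i(\bar x_{i-1},\bar x_{i+2})}{1-\alpha}
\leq2\ell+\sum_{i=0}^{\ell-1}\frac1{D_i}.
\end{equation}
\end{proposition}

\begin{proof}
Extend the $\lambda_i$ periodically and lift them to $N[x_i]\times N[x_{i+1}]$.
Consecutive couplings share a marginal.  There is therefore a Markov chain
$(z_i)_{i\geq0}$ in which $(z_i,z_{i+1})$ has the lifted law $\lambda_i$.  By
\eqref{eq:linear},
\[
\mathbb E g_i=(1-\alpha)\kappa_i,\qquad
\mathbb E(1-\nu_i)=1-\alpha,\qquad
\mathbb E w_i=\lambda_i(\bar x_{i-1},\bar x_{i+2}).
\]
Take expectations in Lemma~\ref{lem:particle} with $n=M\ell$, divide by
$M(1-\alpha)$, and let $M\to\infty$.  This gives the first inequality.  The
second holds because the marginals bound $\lambda_i(\bar x_{i-1},\bar x_{i+2})$
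by both $(1-\alpha)/d_{x_i}$ and $(1-\alpha)/d_{x_{i+1}}$.
\end{proof}

\subsection{Equality and regular graphs}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Assume that $\piG(G)$ is nontrivial and that $G$ has a vertex of degree at least
three.  Proposition~\ref{prop:cycle} gives
$\kmin(G)\leq\frac25+\frac1{5\delta}$, which excludes (ii).

Every $D_i$ is at least two.  If all were equal to two, then $G$ would be a
cycle.  Hence $\sum_i1/D_i<\ell/2$, and \eqref{eq:cycle} gives $\kmin(G)<1/2$.
This excludes (i).

Now let $G$ be $D$-regular, with $D\geq3$ and $\kmin(G)>2/5$.  Take
$\alpha=1/(D+1)$, so that the measures are uniform on closed neighborhoods.
Remove the common mass and apply Birkhoff's theorem.  For each ordered edge
$(x,y)$ we obtain an optimal coupling given by a bijection
$\phi_{xy}:N[x]\to N[y]$ that fixes $N[x]\cap N[y]$.  Fix these bijections once
and for all.  Then
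\begin{equation}\label{eq:bijection}
D\kappa(x,y)=\sum_{z\in N[x]}\bigl(1-d(z,\phi_{xy}(z))\bigr)
\end{equation}
is an integer, and consequently $5D\kappa(x,y)\geq2D+1$.  Both inequalities in
\eqref{eq:cycle} must be equalities, so
\begin{equation}\label{eq:continuation}
\phi_{\bar x_i\bar x_{i+1}}(\bar x_{i-1})=\bar x_{i+2}\qquad(i\in\Z).
\end{equation}
This applies to every shortest essential closed walk.  Each such walk is
therefore determined by any three consecutive vertices.

Lift the bijections to maps $\phi_i:N[x_i]\to N[x_{i+1}]$, and put
$L_i=N(x_i)\setminus\{x_{i-1},x_{i+1}\}$.  By \eqref{eq:continuation}, $\phi_i$
maps $L_i$ onto $L_{i+1}$.  Lemma~\ref{lem:distance} and \eqref{eq:geodesic} give
$d(\bar x_{i-1},\bar x_{i+2})\geq2$, so the vertices $x_{i-1},x_i,x_{i+1}$
together contribute at most one to \eqref{eq:bijection}.  The $D-2$ vertices of
$L_i$ thus contribute at least
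\[
\frac{2D+1}5-1=\frac25(D-2).
\]
Sum this over $i=0,1,2$.  Some sequence with $z_0\in L_0$ and
$z_{i+1}=\phi_i(z_i)$ has $g_0+g_1+g_2\geq6/5$.  Its three steps have total
length at most one in $G$, so $\td(z_0,z_3)\leq1$ by Lemma~\ref{lem:distance}.

Since $\td(x_0,x_3)=3$, the sequence $x_0z_0z_3x_3$ is a geodesic.  Substituting
it for $x_0x_1x_2x_3$ produces another shortest essential closed walk.  The two
walks share the consecutive vertices $\bar x_3,\bar x_4,\bar x_5$, but they
differ because $z_0\neq x_1$.  This contradiction excludes (iii).  Optimality in
(iii) is shown in Proposition~\ref{prop:blowup}.
\end{proof}

\section{Vanishing in all degrees}\label{sec:all}

In this section $\kmin(G)>2/3$.  By \eqref{eq:BM}, $G$ has diameter at most two.
We first study the common neighbors of triples of vertices, and then use them
to extend path chains.

\subsection{Exceptional edges}

\begin{lemma}\label{lem:local}
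The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x\sim y$, then $|P(x,y)|\leq(d_x+2)/3$.
\item If $x\sim y$ and some vertex of $P(x,y)$ has no neighbor in $P(y,x)$, then
$|P(y,x)|<d_y/3$.
\item If $d(x,w)=2$ and $A=N(x)\cap N(w)$, then $|A|>d_x/3$.  If moreover some
$a\in A$ has a neighbor outside $N[x]\cup N[w]$, then
\[
\frac{|A|}{d_x}>\frac13+\frac1{d_a}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:triangles}, $|P(x,y)|=d_x+1-(t+2)<d_x/3+1$.  This gives (i).

For (ii), let $f$ be $-1$ at the given vertex, $1$ on $\{y\}\cup P(y,x)$, and $0$
elsewhere.  This function is $1$-Lipschitz, with $\Delta f(x)=0$ and
$\Delta f(y)=|P(y,x)|/d_y-1$.  Now apply \eqref{eq:test}.

For (iii), put $g=\max(0,2-d(w,\cdot))$ and let $a\in A$.  Then
$\Delta g(x)=|A|/d_x$ and $\Delta g(w)=-1$.  Applying \eqref{eq:test} to the edges
$xa$ and $aw$ gives
\[
\frac43<\kappa(x,a)+\kappa(a,w)\leq1+\frac{|A|}{d_x}.
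\]
Suppose that $v\sim a$ lies outside $N[x]\cup N[w]$.  Raising $g(v)$ from $0$ to
$1$ keeps the function $1$-Lipschitz, leaves its Laplacian at $x$ unchanged, and
increases its Laplacian at $a$ by $1/d_a$.  Using the new function on the edge
$xa$ lowers the right side by $1/d_a$.
\end{proof}

Call an edge $ab$ \emph{exceptional} if some $w\in N_2(a)\cap N_2(b)$ has no
neighbor in $N(a)\cap N(b)$.  Such a vertex $w$ is a \emph{witness} for $ab$.

\begin{lemma}\label{lem:exceptional}
Let $ab$ be exceptional, with witness $w$.  Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N(a)\cap N(w)=P(a,b)$ and $N(b)\cap N(w)=P(b,a)$;
\item every vertex of $P(a,b)$ has a neighbor in $P(b,a)$, and conversely;
\item $d_a=d_b$;
\item no edge $bc$ with $c\in P(b,a)$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N(a)\cap N(w)\subseteq P(a,b)$.  By Lemma~\ref{lem:local}(i) and (iii),
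the sizes of these sets differ by less than one, so the sets coincide.  The same
holds at $b$, which proves (i).  In particular, $|P(a,b)|>d_a/3$ and
$|P(b,a)|>d_b/3$, so (ii) follows from Lemma~\ref{lem:local}(ii).  Next,
\[
\frac{2d_a-2}3\leq d_a-|P(a,b)|=d_b-|P(b,a)|<\frac{2d_b}3.
\]
Thus $d_a\leq d_b$, and symmetry gives (iii).  Write $D=d_a=d_b$.

To prove (iv), suppose that $bc$ is exceptional with witness $w'$.  Put
\[
A=P(b,a),\qquad A'=P(b,c)=N(b)\cap N(w').
\]
Both sets have at most $(D+2)/3$ elements.  Since $a\not\sim c$, we have
$a\in A'$.  Therefore $w'\in P(a,b)$, and (i) gives $w'\sim w$.  By (ii), $w'$ has
a neighbor in $A$, so $A\cap A'\neq\varnothing$.

Because $|A'|/D<\frac13+\frac1D$, Lemma~\ref{lem:local}(iii), applied to the pair
$b,w'$, shows that $N(a)\subseteq N[b]\cup N[w']$.  Hence
\[
N(a)\cap N(w)=P(a,b)\subseteq N[w'].
\]
The vertex $w\in P(w',a)$ thus has no neighbor in $P(a,w')$, and
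Lemma~\ref{lem:local}(ii) gives $|P(a,w')|<D/3$.  On the other hand, $P(a,w')$
contains $b$ and all of $N(b)\setminus(A\cup A')$.  Consequently,
\[
|P(a,w')|\geq1+D-|A|-|A'|+|A\cap A'|\geq\frac{D+2}3,
\]
a contradiction.
\end{proof}

A set $S\subseteq N(b)$ is \emph{$b$-dominating} if every vertex of $N_2(b)$ has a
neighbor in $S$.

\begin{lemma}\label{lem:closure}
Let $S$ be $b$-dominating, and let $N[b]\subseteq X\subseteq V(G)$.  Suppose that
$N(a)\subseteq X$ whenever $a\in S$ and $N(a)\cap X$ is $a$-dominating.  Then
$X=V(G)$.
\end{lemma}

\begin{proof}
Let $a\in S$.  A vertex of $N_2(a)$ with no neighbor in $N(a)\cap N[b]$ is not
adjacent to $b$, and is therefore a witness for $ab$.  So if $ab$ is not
exceptional, then $N(a)\cap X$ is $a$-dominating and $N(a)\subseteq X$.

Suppose that $ab$ is exceptional.  Some $c\in S$ is adjacent to a witness.  By
Lemma~\ref{lem:exceptional}, $c$ lies in $P(b,a)$, the edge $bc$ is not
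exceptional, and $c$ has a neighbor $s\in P(a,b)$.  The first paragraph gives
$s\in X$.  Every witness for $ab$ is adjacent to $s$, by
Lemma~\ref{lem:exceptional}(i).  Hence $N(a)\cap X$ is again $a$-dominating.

Thus $X$ contains $N[b]$ and all neighbors of $S$.  These exhaust $V(G)$, since
the diameter is at most two.
\end{proof}

\subsection{Extension of path chains}

Let $\Om_k(a)$ consist of the elements of $\Om_k$ supported on walks that end at
$a$, and set $\Om_{-1}(a)=0$.  By \eqref{eq:relations},
$\Om_k=\bigoplus_a\Om_k(a)$.  We write $\xi\cdot b$ for the chain obtained by
appending $b$ to each term of $\xi$.  For $k\geq1$, every $\xi\in\Om_k(a)$ has a
unique expression
\[
\xi=\sum_{s\sim a}\xi^s\cdot a,\qquad\xi^s\in\Om_{k-1}(s).
\]
Put $\xi^s=0$ if $s\not\sim a$ or $k=0$.  For each vertex $b$, define
\[
\rho_b:\bigoplus_{a\sim b}\Om_k(a)\longrightarrow
\bigoplus_{s\in N_2(b)}\Om_{k-1}(s),\qquad
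\sum_a\xi_a\longmapsto\sum_{s\in N_2(b)}\sum_a\xi_a^s.
\]
For $\xi$ in the domain of $\rho_b$, the relations \eqref{eq:relations} say that
\begin{equation}\label{eq:append}
\xi\cdot b\in\Om_{k+1}(b)\quad\Longleftrightarrow\quad\rho_b(\xi)=0.
\end{equation}

\begin{proposition}\label{prop:extension}
For every $k\geq0$, every vertex $b$, and every $b$-dominating set $S$, the
restriction of $\rho_b$ to $\bigoplus_{a\in S}\Om_k(a)$ is surjective.
\end{proposition}

\begin{proof}
We use induction on $k$.  For $k=0$ the target is zero.  Let $k\geq1$, and let
$X$ consist of $N[b]$ and those $s\in N_2(b)$ for which the whole summand
$\Om_{k-1}(s)$ lies in the image of the restriction.  It suffices to verify the
hypothesis of Lemma~\ref{lem:closure}.

Let $a\in S$ be such that $N(a)\cap X$ is $a$-dominating.  Suppose that
$s\in N(a)\setminus X$, and let $\eta\in\Om_{k-1}(s)$.  By induction, there are
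chains $\eta_u\in\Om_{k-1}(u)$, for $u\in N(a)\cap X$, with
$\rho_a(\eta+\sum_u\eta_u)=0$.  By \eqref{eq:append}, the chain
$\xi=(\eta+\sum_u\eta_u)\cdot a$ lies in $\Om_k(a)$.  Moreover,
\[
\rho_b(\xi)=\eta+\sum_{u\in N(a)\cap X\cap N_2(b)}\eta_u.
\]
The last sum is in the image by the definition of $X$, and hence so is $\eta$.
As $\eta$ was arbitrary, $s\in X$, a contradiction.  Thus $N(a)\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix a vertex $o$.  Let $\zeta=\sum_s\zeta_s$ be a cycle of degree $p\geq1$, with
$\zeta_s\in\Om_p(s)$.  The set $N(o)$ is $o$-dominating, so
Proposition~\ref{prop:extension} provides
\[
\xi\in\bigoplus_{a\sim o}\Om_{p+1}(a)
\qquad\text{with}\qquad
\rho_o(\xi)=\sum_{s\in N_2(o)}\zeta_s.
\]
A term of $\partial\xi$ can end in $N_2(o)$ only if it arises by deleting the
last vertex.  These terms add up to $(-1)^{p+1}\rho_o(\xi)$.  Hence every walk in
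the homologous cycle $\zeta'=\zeta+(-1)^p\partial\xi$ ends in $N[o]$.

The regular chain $\zeta'\cdot o$ is therefore allowed, and
\[
\partial(\zeta'\cdot o)=(\partial\zeta')\cdot o+(-1)^{p+1}\zeta'
=(-1)^{p+1}\zeta'.
\]
Thus $\zeta'\cdot o\in\Om_{p+1}$, and $\zeta$ is a boundary.
\end{proof}

\section{Examples and the extremal curvature problem}\label{sec:examples}

The lower bounds on curvature in this section come from one coupling.  For an
edge $xy$, suppose that there are $s$ disjoint edges between $P(x,y)$ and
$P(y,x)$.  In \eqref{eq:masses}, leave one unit of mass at each of the $t+2$
vertices of $N[x]\cap N[y]$, and move one unit along each of the $s$ edges.  The
remaining mass is $D-1-t-s$.  If it is zero, or if $G$ has diameter at most two,
then
\begin{equation}\label{eq:matching}
D\kappa(x,y)\geq t+2-(D-1-t-s)=2t+s+3-D.
\end{equation}

\subsection{Blow-ups of the five-cycle}

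Let $C_5[K_k]$ be obtained from $C_5$ by replacing each vertex with a clique of
size $k$ and joining consecutive cliques completely.

\begin{proposition}\label{prop:blowup}
The graph $C_5[K_k]$ is $(3k-1)$-regular, has nonzero first GLMY path homology
over every field, and satisfies
\[
\kmin(C_5[K_k])=\frac{k}{3k-1}.
\]
\end{proposition}

\begin{proof}
Project to $C_5$.  A closed walk of length at most four has winding number zero,
while a five-cycle through all the cliques has winding number one.  So
$\piG(C_5[K_k])$ maps onto $\Z$, and first homology is nonzero over every field.
Corollary~\ref{cor:degree} now gives $\kmin\leq k/(3k-1)$.  The diameter is two,
and every edge has $t\geq2k-2$.  The reverse inequality follows from
\eqref{eq:matching} with $s=0$.
\end{proof}

The case $k=2$ is a $5$-regular graph on ten vertices with $\kmin=2/5$.  It shows
that Theorems~\ref{thm:main} and~\ref{thm:trivial}(iii) are optimal.  The whole
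family shows that Corollary~\ref{cor:degree} is optimal whenever
$\delta\equiv2\pmod3$.

\subsection{Large curvature and higher-dimensional GLMY path homology}

For $m\geq3$, let $Y_m$ be the graph with vertices
\[
(i,j),\qquad1\leq i\leq m,\quad0\leq j\leq m,
\]
in which two vertices are adjacent if they differ in exactly one coordinate,
except that the $m$ edges joining $(i,0)$ to $(i,i)$ are omitted.  Thus $Y_m$ is
a spanning subgraph of the Cartesian product $K_m\square K_{m+1}$.  We call $i$
the row and $j$ the column, and write $c_i=(i,0)$.

\begin{proposition}\label{prop:Y-curvature}
We have $\kmin(Y_m)\geq\frac12-\frac1{2m-1}$.
\end{proposition}

\begin{proof}
The graph has diameter two.  The vertices $(i,0)$ and $(i,i)$ have degree $2m-2$,
and all others have degree $2m-1$.  We distinguish three kinds of edges.

\smallskip
\noindent\emph{Case 1: neither endpoint lies in column $0$.}
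The edge lies in the subgraph $K_m\square K_m$ on the nonzero columns.  There it
has $m-2$ common neighbors and $m-1$ parallel edges.  By \eqref{eq:matching},
$\kappa\geq(m-1)/(2m-1)$.

\smallskip
\noindent\emph{Case 2: the edge is $c_ic_k$.}
Here $D=2m-2$ and $t=m-2$.  The edges $(i,j)(k,j)$ with $j\notin\{0,i,k\}$ give
$s=m-2$.  Hence $\kappa\geq1/2$.

\smallskip
\noindent\emph{Case 3: the edge joins $x=c_i$ to $y=(i,j)$, where
$j\notin\{0,i\}$.}
Here $D=2m-1$ and $t=m-2$.  The edges $(k,0)(k,j)$ with $k\notin\{i,j\}$ give
$s=m-2$, so the right side of \eqref{eq:matching} is $m-2$.  We improve the
coupling on the remaining mass.  Each of the $m-1$ neighbors of $x$ in row $i$
still holds mass $D/d_x-1=1/(2m-2)$.  All of them are adjacent to $(i,i)$, which
has yet to receive its unit of mass.  Thus mass $1/2$ can travel distance one
instead of two, and $D\kappa\geq m-3/2$.

\smallskip
The last bound is the smallest, and it is the one asserted.
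\end{proof}

\begin{proposition}\label{prop:Y-homology}
For every ring $R$, we have $\PathH_{m-1}(Y_m;R)\neq0$.
\end{proposition}

\begin{proof}
Define a linear functional $\varphi$ on regular $(m-1)$-chains as follows.  On a
sequence $c_{i_1}\ldots c_{i_m}$ with distinct indices, it is the sign of the
permutation $(i_1,\ldots,i_m)$.  On every other sequence it is zero.  We show
that $\varphi$ vanishes on boundaries but not on all cycles.

\medskip
\noindent\emph{Vanishing on boundaries.}
Let $\omega\in\Om_m$, and let $\gamma$ be a walk of length $m$ with
$\varphi(\partial\gamma)\neq0$.  Then $\gamma$ visits every $c_i$.  It does not
stay in column $0$, because there $\varphi$ is an alternating cochain of top
degree on a simplex with $m$ vertices, and hence a cocycle.  So $\gamma$ visits
each $c_i$ once and has exactly one further vertex.  That vertex has at most one
neighbor in column $0$, so it comes first or last.  The two cases are symmetric,
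and we treat the first.

Thus $\gamma=\gamma_1$ for some $j\neq0$ and some permutation $(i_1,\ldots,i_m)$,
where
\[
\gamma_r=(i_1,j)\ldots(i_r,j)\,(i_r,0)\ldots(i_m,0)\qquad(1\leq r\leq m).
\]
For $r<m$, the vertices $(i_r,j)$ and $(i_{r+1},0)$ are nonadjacent, and their
only possible common neighbors are $(i_r,0)$ and $(i_{r+1},j)$.  By
\eqref{eq:relations},
\[
\omega(\gamma_r)+\omega(\gamma_{r+1})=0.
\]
For the index $r$ with $i_r=j$, the sequence $\gamma_r$ uses an omitted edge, so
$\omega(\gamma_r)=0$.  It follows that $\omega(\gamma)=0$.  Hence
$\varphi(\partial\omega)=0$.

\medskip
\noindent\emph{A cycle detected by $\varphi$.}
For nonempty sets $I$ of rows and $J$ of columns, let $e_I$ and $e_J$ be the
increasing walks through them.  Their cross product $e_I\times e_J$ is the signed
sum of the monotone staircase walks across $I\times J$.  It satisfies the product
rule \cite{GMY2017}
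\[
\partial(e_I\times e_J)=\partial e_I\times e_J+(-1)^{|I|-1}e_I\times\partial e_J,
\]
and it is allowed in $Y_m$ if $0\notin J$ or $I\cap J=\varnothing$.

Consider the exterior algebra on $a_1,\ldots,a_m,b_0,\ldots,b_m$, with the graded
derivation $\partial$ that sends every generator to $1$.  On increasing
monomials define
\[
\Psi(a_Ib_J)=(-1)^{|J|}e_I\times e_J,
\]
with value zero if $I$ or $J$ is empty.  The product rule gives
$\Psi\partial=\partial\Psi$.  Each factor of
\[
Z=(b_0-b_1)(a_1-b_1)(a_2-b_2)\cdots(a_m-b_m)
\]
is annihilated by $\partial$, so $\zeta=\Psi(Z)$ is a cycle of degree $m-1$.  A
monomial $a_Ib_J$ of $Z$ with $0\in J$ has $I\cap J=\varnothing$.  Thus $\zeta$ is
allowed, and $\zeta\in\Om_{m-1}$.  Only the monomial $a_1\cdots a_mb_0$ produces a
walk contained in column $0$.  Therefore $\varphi(\zeta)=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
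The five-cycle has curvature $1/2$ and nonzero first homology.  By
Theorem~\ref{thm:trivial}(i), every other graph with nonzero first homology has
$\kmin<1/2$.  For $p\geq2$, the upper bound is Theorem~\ref{thm:all}.  The lower
bound follows from Propositions~\ref{prop:Y-curvature}
and~\ref{prop:Y-homology} with $m=p+1$.  It exceeds $1/(2p)$ because
$4p^2-6p-2>0$.
\end{proof}

\subsection{A fourteen-vertex graph of curvature one half}

The rigidity in Theorem~\ref{thm:trivial}(i) does not extend to higher degrees.
Let $G_{14}$ be the bipartite graph on the points and lines of the Fano plane,
with a point adjacent to each line that does not contain it.

\begin{proposition}\label{prop:Fano}
Every edge of $G_{14}$ has curvature $1/2$.  If $\F$ has characteristic two, then
$\PathH_{8k}(G_{14};\F)\neq0$ for every $k\geq1$.
\end{proposition}

\begin{proof}
The graph is $4$-regular, and vertices at distance two have exactly two common
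neighbors.  For an edge $ab$, each $u\in P(a,b)$ therefore has a unique neighbor
$u'\in P(b,a)$, and conversely.  So $t=0$ and $s=3$, and \eqref{eq:triangles} and
\eqref{eq:matching} give $\kappa=1/2$.

A \emph{flip} of a walk replaces a vertex whose two neighbors on the walk are
distinct by their other common neighbor.  In characteristic two,
\eqref{eq:relations} says that $\Om_p$ consists of the allowed chains whose
coefficients are invariant under flips.  There are no triangles, so the boundary
of such a chain comes only from deleting first and last vertices.  Let $\zeta$ be
the sum of all walks of length $8k$ that start at a point of the plane.  It is
invariant under flips, and it is a cycle because all degrees are even.

For each vertex $a$, choose a closed walk $\gamma_a$ that consists of $k$ copies
of each of the four excursions $aua$, $u\sim a$.  An excursion can be moved
across an edge $ab$.  For $u\neq b$, two flips give
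\[
auab\ \longrightarrow\ auu'b\ \longrightarrow\ abu'b,
\]
and for $u=b$ the walk $abab$ already has the required form.  Moving an excursion
across $ab$ and back shows that the excursions at $a$ commute up to flips.  Hence
the walks $\gamma_ab$ and $a\gamma_b$ are related by flips.

Put $\varphi(\omega)=\sum_a\omega(\gamma_a)$.  For $\omega\in\Om_{8k+1}$, summing
over ordered edges gives
\[
\varphi(\partial\omega)
=\sum_{(a,b)}\bigl(\omega(b\gamma_a)+\omega(\gamma_ab)\bigr)
=\sum_{(a,b)}\bigl(\omega(b\gamma_a)+\omega(a\gamma_b)\bigr)=0.
\]
Since $\varphi(\zeta)=7\neq0$ in $\F$, the cycle $\zeta$ is not a boundary.
\end{proof}

\subsection{Remaining problems}

Theorems~\ref{thm:main} and~\ref{thm:trivial} leave one case undecided in degree
one: an irregular graph with $2/5<\kmin(G)<1/2$ and
$\kmin(G)\leq\frac25+\frac1{5\delta}$ might have a nontrivial finite fundamental
group.

\begin{problem}
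Does $\kmin(G)>2/5$ imply that $\piG(G)$ is trivial for every finite connected
graph $G\neq C_5$?
\end{problem}

In higher degrees, Theorem~\ref{thm:extremal} places both the lower and the upper
limit of $\KLLY_p(\F)$, as $p\to\infty$, in $[1/2,2/3]$.
Proposition~\ref{prop:Fano} gives $\KLLY_{8k}(\F)\geq1/2$ in characteristic two.

\begin{problem}
Does $\kmin(G)>1/2$ imply $\PathH_p(G;\F)=0$ for all $p\geq1$?  A positive answer
would give $\KLLY_p(\F)\to1/2$ as $p\to\infty$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Asao2023}
Y. Asao, \emph{Magnitude homology and path homology}, Bull. Lond. Math. Soc.
\textbf{55} (2023), 375--398.

\bibitem{BLY2026}
S. Bai, J. Li, and S.-T. Yau, \emph{A sharp curvature threshold for GLMY path
homology}, 2026, arXiv:2608.23187.

\bibitem{BCLMP2018}
D. P. Bourne, D. Cushing, S. Liu, F. M\"unch, and N. Peyerimhoff,
\emph{Ollivier--Ricci idleness functions of graphs}, SIAM J. Discrete Math.
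\textbf{32} (2018), 1408--1424.

\bibitem{GLMY2014}
A. Grigor'yan, Y. Lin, Y. Muranov, and S.-T. Yau, \emph{Homotopy theory for
digraphs}, Pure Appl. Math. Q. \textbf{10} (2014), 619--674.

\bibitem{GLMY2020}
A. Grigor'yan, Y. Lin, Y. Muranov, and S.-T. Yau, \emph{Path complexes and their
homologies}, J. Math. Sci. \textbf{248} (2020), 564--599.

\bibitem{GMY2017}
A. Grigor'yan, Y. Muranov, and S.-T. Yau, \emph{Homologies of digraphs and
K\"unneth formulas}, Comm. Anal. Geom. \textbf{25} (2017), 969--1018.

\bibitem{Gu2018}
Y. Gu, \emph{Graph magnitude homology via algebraic Morse theory}, 2018,
arXiv:1809.07240.

\bibitem{HM2025}
M. Hehl and F. M\"unch, \emph{Betti number estimates for non-negatively curved
graphs}, 2025, arXiv:2503.11222.

\bibitem{KMY2021}
M. Kempton, F. M\"unch, and S.-T. Yau, \emph{A homology vanishing theorem for
graphs with positive curvature}, Comm. Anal. Geom. \textbf{29} (2021),
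1449--1473.

\bibitem{LLY2011}
Y. Lin, L. Lu, and S.-T. Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J.
(2) \textbf{63} (2011), 605--627.

\bibitem{MNST2026}
R. Misawa, Y. Nishimura, T. Saito, and Y. Tanaka, \emph{Combinatorial criteria
for diagonality in magnitude homology}, 2026, arXiv:2611.36993.

\bibitem{MW2019}
F. M\"unch and R. K. Wojciechowski, \emph{Ollivier Ricci curvature for general
graph Laplacians: heat equation, Laplacian comparison, non-explosion and
diameter bounds}, Adv. Math. \textbf{356} (2019), 106759.

\bibitem{OddGirth2026}
\emph{Odd girth and Lin--Lu--Yau curvature of graphs}, preprint,
arXiv:2612.44821.

\bibitem{Ollivier2009}
Y. Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct.
Anal. \textbf{256} (2009), 810--864.

\bibitem{TY2021}
Y. Tajima and M. Yoshinaga, \emph{Magnitude homology of graphs and discrete Morse
theory on Asao--Izumihara complexes}, 2021, arXiv:2110.02458.

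\end{thebibliography}

\end{document}
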